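\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathbb{T}^3}}
\newcommand{\e}{\epsilon}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mqc}{\overline{\mathcal{Q}}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\ml}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
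\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{The Oseen--Frank limit of a non-local mean-field free energy\\ with interactions of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taylor obtained Oseen--Frank-type energies as large-domain $\Gamma$-limits of a mean-field free energy whose interaction kernel is pointwise non-negative. We remove the sign condition. For any even, symmetric, integrable kernel with finite second moment, we prove that the $\Gamma$-limit, in the non-local analogue of the weak $W^{1,2}$ topology, is the expected elastic energy if and only if the uniform states are ground states. Compactness and $\Gamma$-convergence in $L^2$ hold in the interior of this class of kernels, and outside the class the minimal energy tends to $-\infty$. Nothing is assumed about the minimising set of the bulk energy. We treat periodic domains and Lipschitz domains with electrostatic interactions. For the latter we replace the pointwise decay hypothesis by a sharp condition on the thickness of the boundary layer. For nematics, every ratio of splay to twist constant is attained, while the London dispersion kernel with a spherical cutoff is shown to be unstable.
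\end{abstract}

\noindent\textbf{\textit{Keywords:}} Liquid crystals, mean-field free energy, Oseen--Frank, $\Gamma$-convergence, sign-changing kernels

\section{Introduction}

Consider molecules at constant concentration whose pair interaction is separable. After minimising the entropy at fixed order parameter $b$, the mean-field free energy of a sample $D\subset\R^3$ is
\begin{equation}\label{eqMF}
\int_D\psi_s(b(x))\,dx-\frac12\int_D\int_D K(x-y)b(x)\cdot b(y)\,dx\,dy .
\end{equation}
Here $b$ takes values in the closure of a bounded convex subset $\mq$ of a Euclidean space $V$, $\psi_s$ is the macroscopic entropy, and $K(z)$ is a symmetric operator on $V$. In a large sample one expects $b$ to lie near the minimising set $\mm$ of a bulk potential. A formal gradient expansion then gives an elastic energy whose coefficients are the second moments of $K$. We ask for which kernels this expansion is correct.

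Liu and Wang \cite{LW} proved convergence of minimisers to harmonic maps for scalar Maier--Saupe kernels. Taylor \cite{T18} proved compactness and $\Gamma$-convergence for general order parameters under the hypothesis
\begin{equation}\label{eqTaylor}
g(z)I\le K(z)\le Mg(z)I,\qquad g\ge0,\qquad g\ge c>0\text{ on an open set}.
\end{equation}
On bounded domains he also required $g(z)\le C|z|^{-p}$ at infinity, with boundary data prescribed in a layer of thickness $\e^\alpha$, where $(1-\alpha)(p-3)>2$. He later treated chiral dopants \cite{T20}, and Canevari and Taylor \cite{CT} obtained uniform convergence of minimisers away from defects. Both papers rest on pointwise coercivity of the type \eqref{eqTaylor}. For convolution-type energies, \cite[Remark 2.6]{AABPT} gives examples in which a small negative part of a kernel is absorbed by its positive part. As observed in \cite{T18}, hypothesis \eqref{eqTaylor} excludes the London dispersion forces that motivate the model.

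We replace \eqref{eqTaylor} by a condition that is necessary as well as sufficient. Under this condition the non-local term can be an indefinite quadratic form, and the elastic tensor can fail the Legendre--Hadamard condition on $V$. The lower bound therefore cannot come from convexity, as it does in \cite{T18}. We prove it by separating small oscillations from concentrations. This strategy is familiar from \cite{FMP} and from the theory of strong local minimisers \cite{GM}. Here the separation is made in the target space. It uses the analyticity of the entropy, through Valette's Lipschitz conic structure theorem \cite{V21,V25}.

\subsection{Summary of the paper}

Let $K_0=\int_{\R^3}K$ and $\psi(y)=\psi_s(y)-\frac12K_0y\cdot y-\text{const}$, normalised by $\min\psi=0$, and let $\mm=\psi^{-1}(0)$. On $\T=\R^3/(2\pi\mathbb Z)^3$ the rescaled form of \eqref{eqMF} is
\[
\mf_\e(b)=\frac1{\e^2}\int_\T\psi(b)\,dx+\mb_\e(b),\qquad
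\mb_\e(b)=\frac1{4\e^2}\int_\T\int_{\R^3}K(z)\cdot\big(b(x+\e z)-b(x)\big)^{\otimes2}dz\,dx,
\]
for $b\in L^\infty(\T,\mqc)$, where $K\cdot y^{\otimes 2}=Ky\cdot y$. The candidate limit is
\[
\mf(b)=\frac14\int_\T L\nabla b\cdot\nabla b\,dx,\qquad L\nabla b\cdot\nabla b=\int_{\R^3}K(z)\cdot(z\cdot\nabla b)^{\otimes2}dz,
\]
for $b\in W^{1,2}(\T,\mm)$, and $+\infty$ otherwise. The non-local substitute for the Dirichlet integral is
\[
[b]_\e^2=\sum_{k\in\mathbb Z^3}\min(|k|^2,\e^{-2})\,|\hat b_k|^2,\qquad\text{where }\sum_k|\hat b_k|^2=\|b\|_2^2 .
\]
We say that $b_\e$ converges \emph{weakly} to $b$ if $b_\e\to b$ in $L^2$ and $[b_\e]_\e$ is bounded. A family of energies \emph{$\Gamma$-converges weakly} if the liminf inequality holds along weakly convergent sequences and every map of finite limit energy has a weakly convergent recovery sequence. It is \emph{equicoercive} if every sequence with $\e\to0$ and energy bounded above has a subsequence converging weakly to a map of finite limit energy.

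\begin{definition}
The kernel $K$ is \emph{semistable} if $\mf_\e(b)\ge0$ for all $\e>0$ and all $b$. It is \emph{stable} if there is $c>0$ with $\mf_\e(b)\ge c[b]_\e^2$ for all $\e>0$ and all $b$.
\end{definition}

By scaling, semistability says that no configuration with a cubic period cell has less energy per unit volume than the best uniform state.

Fix a radial mollifier $\rho\ge0$, supported in the unit ball, with $\hat\rho>0$ everywhere. A normalised product of a Gaussian with the self-convolution of a bump function will do. Put $J=(\Delta\rho)I$. Adding a multiple of $J$ to $K$ does not change $K_0$, $\psi$ or $\mm$.

\begin{theorem}[Periodic domains]\label{thmP}
Let Assumption \ref{assK} hold.
\begin{enumerate}
\item[(a)] $\mf_\e$ $\Gamma$-converges weakly to $\mf$ if and only if $K$ is semistable.
\item[(b)] If $K$ is not semistable, then $\limsup\e^2\inf\mf_\e<0$, and every $b\in W^{1,2}(\T,\mm)$ is the $L^2$ limit of maps with $\mf_\e(b_\e)\to-\infty$.
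\item[(c)] If $K$ is stable, then $\mf_\e$ is equicoercive and $\Gamma$-converges to $\mf$ in $L^2$.
\item[(d)] If $K$ is semistable, then $K+tJ$ is stable for all $t>0$. Among kernels with given $K_0$, normed by $\|K\|=\int(1+|z|^2)|K|$, the stable kernels form the interior of the set of semistable ones.
\end{enumerate}
\end{theorem}

On a bounded Lipschitz domain $\Omega$ we prescribe $b=b_0\in W^{1,2}(\Omega,\mm)$ in a boundary layer of thickness at least $\delta_\e\ge\e$ and add an electrostatic energy. The resulting functionals $\mg_\e$ and $\mg$ are defined in Section \ref{secModel}. The only condition linking the layer to the kernel is
\begin{equation}\label{eqLayer}
\omega_\e:=\delta_\e^{-1/2}\int_{|z|\ge\delta_\e/\e}|z|^2|K(z)|\,dz\longrightarrow0 .
\end{equation}
For every kernel this holds if $\delta_\e\to0$ slowly enough. Write $S(\xi)=\int(1-\cos\xi\cdot z)K(z)\,dz$.

\begin{theorem}[Bounded domains]\label{thmB}
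Let Assumptions \ref{assK} and \ref{assD} and condition \eqref{eqLayer} hold.
\begin{enumerate}
\item[(a)] $\mg_\e$ $\Gamma$-converges weakly to $\mg$ if and only if $K$ is semistable. If it is not, then $\limsup\e^2\inf\mg_\e<0$.
\item[(b)] Suppose that, for some $t>0$, the infima of the energies with kernel $K-tJ$ stay bounded below as $\e\to0$. Then $\mg_\e$ is equicoercive and $\Gamma$-converges to $\mg$ in $L^2$. Conversely, this conclusion implies that $\inf\mg_\e$ stays bounded below.
\item[(c)] The hypothesis of (b) holds for all $b_0$ if $S(\xi)\ge c\min(1,|\xi|^2)I$ with $c>0$. It also holds if $K$ is stable and $b_0$ extends to a map in $W^{1,2}(\T,\mm)$.
\end{enumerate}
Along any sequence converging in $L^2$, the electrostatic potentials converge in $W^{1,2}(\Omega)$.
\end{theorem}

Hypothesis \eqref{eqTaylor} implies $S(\xi)\ge c\min(1,|\xi|^2)I$, which implies stability. If $|K(z)|\le C|z|^{-p}$ at infinity and $\delta_\e\simeq\e^\alpha$, then \eqref{eqLayer} holds for
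\[
\alpha<\frac{p-5}{p-9/2},\qquad\text{whereas \cite{T18} requires}\qquad\alpha<\frac{p-5}{p-3}.
\]
For $p=6$ the threshold moves from $1/3$ to $2/3$. Thus the compactness and $\Gamma$-convergence theorems of \cite{T18} are special cases of ours.

Section \ref{secP} proves Theorem \ref{thmP}, and Section \ref{secB} proves Theorem \ref{thmB}. Section \ref{secOF} constructs stable kernels with indefinite $S$, proves that the London kernel is not semistable, and shows that \eqref{eqLayer} cannot be weakened. It ends with the questions that we leave open.

\subsection{Definitions and assumptions}

\begin{assumption}\label{assK}
\begin{enumerate}
\item $K:\R^3\to\mathrm{Sym}(V)$ is measurable and even, and $\|K\|<\infty$.
\item $(\mathcal N,d\sigma)$ is a finite measure space and $a\in L^\infty(\mathcal N,V)$. No non-zero affine function of $a$ vanishes on a set of positive measure. The set $\mq$ consists of the moments $\int fa\,d\sigma$ of probability densities $f$, and $\psi_s(y)$ is the least value of $\int f\ln f\,d\sigma$ among densities with moment $y$.
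\end{enumerate}
\end{assumption}

The second item is the setting of \cite{T18}. By \cite{T16}, $\mq$ is open, bounded and convex, and $\psi_s\to+\infty$ at $\partial\mq$, where we set $\psi_s=+\infty$. Moreover, $\psi_s$ is the Legendre transform of $\Lambda\mapsto\ln\int e^{\Lambda\cdot a}d\sigma$, whose gradient maps $V$ bijectively onto $\mq$. This last function is real analytic, and its Hessian is a positive definite covariance matrix bounded by $\|a\|_\infty^2$. Hence $\psi_s$ is real analytic in $\mq$, and $\nabla^2\psi_s\ge c_0I$ for some $c_0>0$.

The set $\mm\subset\mq$ is compact, but it may be singular and $\psi$ may be degenerate along it. Fix a compact convex set $\mc\subset\mq$ containing $\mm$ in its interior. Since $\psi\ge0$ is smooth, $|\nabla\psi|^2\le C\psi$ on compact subsets of $\mq$, so $\sqrt\psi$ is Lipschitz on $\mc$. Outside $\mc$, $\psi$ is bounded away from zero. Therefore
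\begin{equation}\label{eqPsi}
\dist(y,\mc)^2\le C\psi(y),\qquad\psi(y')\le C\big(\psi(y)+|y-y'|^2\big)\qquad(y\in\mqc,\ y'\in\mc).
\end{equation}

We write $\rho_\e=\e^{-3}\rho(\cdot/\e)$, and likewise $K_\e$. Parseval's identity gives
\begin{equation}\label{eqFourier}
\mb_\e(b)=\frac1{2\e^2}\sum_kS(\e k)\hat b_k\cdot\overline{\hat b_k},\qquad
[b]_\e^2\simeq\|\nabla\rho_\e*b\|_2^2+\e^{-2}\|b-\rho_\e*b\|_2^2 .
\end{equation}
Also $[b]_\e\le\|\nabla b\|_2$ and $[b]_\e\le\e^{-1}\|b\|_2$. The form $\mb_\e$ belonging to the kernel $J$ is
\[
\mj_\e(b)=\frac12\sum_k|k|^2\hat\rho(\e k)|\hat b_k|^2,\qquad 0\le\mj_\e(b)\le C[b]_\e^2 .
\]
Periodic maps are regarded as maps on $\R^3$. We do not relabel subsequences.

\section{Periodic domains}\label{secP}

\subsection{Estimates and compactness}

Put $\Delta_\e b(x,z)=\e^{-1}(b(x+\e z)-b(x))$ and define the densities
\[
q_\e(b)=\frac14\int_{\R^3}K\cdot(\Delta_\e b)^{\otimes2}dz,\qquad
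\bar q_\e(b)=\int_{\R^3}|K|\,|\Delta_\e b|^2dz,
\]
together with $e_\e(b)=\e^{-2}\psi(b)+q_\e(b)$ and $\bar e_\e(b)=\e^{-2}\psi(b)+\bar q_\e(b)$. Let $X=L^2(\T\times\R^3,|K(z)|\,dx\,dz)$. To prepare for bounded domains, we set
\[
\mf_\e^U(b)=\e^{-2}\int_U\psi(b)\,dx+\mb_\e(b)\qquad\text{for open }U\subset\T .
\]

\begin{lemma}\label{lemBasic}
\begin{enumerate}
\item[(i)] $\int_\T\bar q_\e(b)\le4\|K\|[b]_\e^2$. If $\Theta$ is Lipschitz, then $[\Theta(b)]_\e\le C\,\mathrm{Lip}(\Theta)[b]_\e$.
\item[(ii)] If $b\in W^{1,2}(\T,V)$, then $\Delta_\e b\to z\cdot\nabla b$ in $X$, and $q_\e(b)\to\frac14L\nabla b\cdot\nabla b$ in $L^1$.
\item[(iii)] Let $A'\Subset A$ be open, and let $b_\e,b_\e'$ be uniformly bounded. If $b_\e=b_\e'$ in $A$, then $q_\e(b_\e)-q_\e(b'_\e)\to0$ uniformly in $A'$. If $b_\e=v_\e+w_\e$ in $A$, then
\[
\int_{A'}\bar q_\e(b_\e)\le C\|K\|\int_A\big(|\nabla v_\e|^2+\e^{-2}|w_\e|^2\big)+o(1).
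\]
\item[(iv)] If $b_\e\in L^\infty(\T,\mqc)$ and $[b_\e]_\e$ is bounded, then a subsequence converges in $L^2$ to some $b\in W^{1,2}(\T,\mqc)$. If also $\mf^U_\e(b_\e)\le C$, then $\e^{-2}\int_U\psi(b_\e)$ is bounded and $b\in\mm$ a.e.\ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) follows from $|e^{i\e k\cdot z}-1|^2\le4(1+|z|^2)\min(1,\e^2|k|^2)$. For the second, write $\Theta(b)=\Theta(\rho_\e*b)+(\Theta(b)-\Theta(\rho_\e*b))$ and use \eqref{eqFourier}. Part (ii) follows by dominated convergence in $z$, since $\|\Delta_\e b(\cdot,z)\|_2\le|z|\|\nabla b\|_2$.

For (iii), let $d$ be the distance from $A'$ to the complement of $A$. The range $|z|\ge d/\e$ contributes at most $Cd^{-2}\int_{|z|\ge d/\e}|z|^2|K|=o(1)$ to each density. For the other $z$, the segment from $x\in A'$ to $x+\e z$ lies in $A$, and we integrate $\nabla v_\e$ along it.

Part (iv) follows from \eqref{eqFourier}, Rellich's theorem, part (i) and Fatou's lemma.
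\end{proof}

High frequencies are controlled by the entropy, whatever the kernel.

\begin{lemma}\label{lemHigh}
There are $c,C_1>0$ such that $\mf_\e(b)+C_1\mj_\e(b)\ge c[b]_\e^2$ for all $\e$ and $b$.
\end{lemma}

\begin{proof}
Let $G=c_0I-K_0$. The function $\psi(y)-\frac12Gy\cdot y$ is convex, and $\psi\ge0$. Jensen's inequality therefore gives, pointwise,
\begin{equation}\label{eqJensen}
\rho_\e*\psi(b)\ge\tfrac12\big(\rho_\e*(Gb\cdot b)-G(\rho_\e*b)\cdot(\rho_\e*b)\big).
\end{equation}
Integrating, we obtain $\mf_\e(b)\ge\frac1{2\e^2}\sum_kT(\e k)\hat b_k\cdot\overline{\hat b_k}$ with $T=(1-\hat\rho^2)G+S$. We have $|T(\xi)|\le C|\xi|^2$, and $T(\xi)\to c_0I$ at infinity by the Riemann--Lebesgue lemma. As $\hat\rho>0$, it follows that $T(\xi)+C_1|\xi|^2\hat\rho(\xi)I\ge2c\min(1,|\xi|^2)I$ for large $C_1$ and some $c>0$.
\end{proof}

The next lemma gives the necessity of semistability.

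\begin{lemma}\label{lemPatch}
Suppose that $K$ is not semistable. Let $b\in W^{1,2}(\T,\mqc)$ take values in $\mm$ on $U$, and let $P_\e\subset U$ be cubes of side $r=r_\e\ge\e^{2/3}$. There are $c>0$ and maps $b_\e$, equal to $b$ outside $P_\e$, with
\[
\mf_\e^U(b_\e)-\mf^U_\e(b)=-(c+o(1))\,r^3\e^{-2},\qquad[b_\e-b]_\e\le Cr^{3/2}\e^{-1}.
\]
\end{lemma}

\begin{proof}
Take $u$ and $\e_0$ with $\mf_{\e_0}(u)<0$, and put $u_\e(x)=u(\e_0x/\e)$. Since $r/\e\to\infty$, periodicity gives $\int_{P_\e}e_\e(u_\e)=-(c+o(1))r^3\e^{-2}$. Let $b_\e=u_\e$ on $P_\e$ and $b_\e=b$ on the rest of $\T$.

The set of $x$ for which exactly one of $x$ and $x+\e z$ lies in $P_\e$ has measure at most $Cr^2\e|z|$. Such pairs contribute $O(r^2/\e)=o(r^3\e^{-2})$. Also $\int_{P_\e}|q_\e(b)|=o(r^3\e^{-2})$, because $q_\e(b)$ converges in $L^1$ and $r^3\e^{-2}\ge1$. This proves the first formula. The second follows from $[\,\cdot\,]_\e\le\e^{-1}\|\cdot\|_2$.
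\end{proof}

\subsection{Contraction and interpolation}

We use the following form of the Lipschitz conic structure theorem; see \cite{V21} and \cite[Theorem 3.4.1 and Remark 3.4.2]{V25}.

\emph{Let $X_1,\dots,X_l$ be subanalytic germs at $0\in\R^n$. On a small closed ball about $0$ there is a Lipschitz homeomorphism $\Psi$, preserving the distance to $0$, such that the maps $R_s(x)=\Psi(s\Psi^{-1}(x))$, $0\le s\le1$, are $Cs$-Lipschitz and send each $X_i$ into itself.}

In particular $|R_s(x)-R_{s'}(x)|\le C|s-s'||x|$.

\begin{lemma}\label{lemContract}
For each $m\in\mm$ there are $d_m>0$, $C_m\ge1$ and a map $r^m:[0,1]\times\overline B(m,d_m)\to\mc$ such that $r^m(0,y)=m$, $r^m(1,y)=y$, and
\begin{gather*}
|r^m(s,y)-r^m(s',y')|\le C_m\big(|y-y'|+|s-s'||y-m|\big),\\
\psi(r^m(s,y))\le C_m\psi(y).
\end{gather*}
\end{lemma}

\begin{proof}
Apply the theorem in $V\times\R$, at the point $(m,0)$, to $V\times\{0\}$ and to the graph of $\sqrt\psi$. The graph is semianalytic near this point because $\psi$ is analytic. Define $r^m$ by $R_s(y,0)=(r^m(s,y),0)$. For small $d_m$, all the claims except the last are then immediate.

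The point $R_s(y,\sqrt{\psi(y)})$ has the form $(y',\sqrt{\psi(y')})$ and lies within $C\sqrt{\psi(y)}$ of $R_s(y,0)$. Thus $\sqrt{\psi(y')}+|y'-r^m(s,y)|\le C\sqrt{\psi(y)}$. Since $\sqrt\psi$ is Lipschitz on $\mc$, the last claim follows.
\end{proof}

Next we prove an interpolation lemma by the skeleton method of Luckhaus \cite{Lu}. Versions for non-degenerate potentials are used in \cite{CL,CT}. They rely on the nearest-point projection onto $\mm$, which we replace by the contractions $r^m$. Write $g_\e(v)=|\nabla v|^2+\e^{-2}\psi(v)$.

\begin{lemma}\label{lemGlue}
Let $P_0\Subset P$ be concentric open cubes and $\eta>0$. Suppose that $v_\e\in W^{1,2}(P,\mc)$, that $\int_Pg_\e(v_\e)$ is bounded, and that $v_\e\to b\in W^{1,2}(P,\mm)$ in $L^2$. Along a subsequence there are $\tilde v_\e\in W^{1,2}(P,\mc)$, equal to $v_\e$ in $P_0$ and to $b$ near $\partial P$, with
\[
\int_{P\setminus P_0}g_\e(\tilde v_\e)\le\int_{P\setminus P_0}\big(g_\e(v_\e)+|\nabla b|^2\big)+\eta .
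\]
\end{lemma}

\begin{proof}
Centre the cubes at $0$, and assume that $\sum\|v_\e-b\|_2^2<\infty$. Constants $C$ will not depend on $\eta$ or on the mesh size $h$ introduced below.

For $m\in\mm$ choose $\delta_m\le d_m$ with $C_m^2\delta_m\le\eta$. Cover $\mm$ by finitely many balls $B(m_i,\delta_i/2)$, where $\delta_i=\delta_{m_i}$ and $C_i=C_{m_i}$. We take $h\le\min_i\delta_i$.

\emph{Step 1: the grid.} Choose $\tau\in[0,h)^3$ and an integer $j$ independently and uniformly at random. Here $j$ ranges over a set of at least $c/h$ values for which the cubes $A_j=\tau+[-jh,jh]^3$ always satisfy $P_0\subset A_j\subset A_{j+1}\Subset P$. The grid $\tau+h\mathbb Z^3$ divides the closed layer between $\partial A_j$ and $\partial A_{j+1}$ into $O(h^{-2})$ cells. Let $\Sigma^k$ be the $k$-skeleton of this layer. For $f\ge0$, Fubini's theorem gives
\[
\mathbb E\int_{\Sigma^k}f\,d\mathcal H^k\le Ch^{k-2}\int_Pf .
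\]
Almost surely, $v_\e$ and $b$ have $W^{1,2}$ restrictions to faces and edges, these restrictions are the traces, $b(\Sigma^1)\subset\mm$, and $v_\e\to b$ in $L^2(\Sigma^1)$. By the inequalities of Fatou and Markov, we can fix such a choice of $(\tau,j)$ and a subsequence for which
\begin{gather}
\int_{\Sigma^k}\big(g_\e(v_\e)+|\nabla b|^2\big)\le Ch^{k-2}\qquad(k=0,1,2),\label{eqSkel}\\
h\int_{\Sigma^1\cap\{|\nabla b|>h^{-1/2}\}}|\nabla b|^2\le C\int_{P\cap\{|\nabla b|>h^{-1/2}\}}|\nabla b|^2 .\notag
\end{gather}
Then $v_\e\to b$ uniformly on $\Sigma^1$. The oscillation of $b$ on an edge is at most $h^{1/2}$ plus the square root of the last quantity, so it tends to zero with $h$, uniformly over edges. Fix $h$ so small that this oscillation is below $\min_i\delta_i/10$.

Set $\tilde v_\e=v_\e$ on $A_j$ and $\tilde v_\e=b$ outside the interior of $A_{j+1}$. It remains to fill the layer.

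\emph{Step 2: edges.} Each remaining edge joins a vertex $x_0\in\partial A_j$ to a vertex of $\partial A_{j+1}$. On an initial piece of length $\lambda_\e$, go from $v_\e(x_0)$ to $b(x_0)$ along $s\mapsto r^{b(x_0)}(s,v_\e(x_0))$. On the rest, follow $b$ along the whole edge, reparametrised affinely. The initial piece has energy at most
\[
C_{b(x_0)}^2\big(\lambda_\e^{-1}|v_\e(x_0)-b(x_0)|^2+\lambda_\e\e^{-2}\psi(v_\e(x_0))\big).
\]
There are finitely many vertices. By \eqref{eqSkel} with $k=0$, the sum of these energies tends to zero if $\lambda_\e\to0$ slowly enough. So, for small $\e$, we have a map $\gamma$ on $\Sigma^1$ with $\int_{\Sigma^1}g_\e(\gamma)\le C/h$, using tangential derivatives. It sends the boundary of each face into one of the balls $B(m_i,\delta_i)$.

\emph{Step 3: faces.} Identify a remaining face $F$ with a disc of radius $h$ by a uniformly bi-Lipschitz map, and suppose that $\gamma(\partial F)\subset B(m_i,\delta_i)$. In polar coordinates $(t,\theta)$ put
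\[
\tilde v_\e(t,\theta)=r^{m_i}\Big(\big(1+\ell^{-1}\ln(t/h)\big)_+,\gamma(\theta)\Big),\qquad\ell=\delta_i/h .
\]
Lemma \ref{lemContract} gives
\[
\int_F|\nabla\tilde v_\e|^2\le CC_i^2\Big(\ell h\int_{\partial F}|\gamma'|^2+\frac{\delta_i^2}{\ell}\Big),\qquad
\int_F\psi(\tilde v_\e)\le CC_ih\int_{\partial F}\psi(\gamma).
\]
Hence $\int_Fg_\e(\tilde v_\e)\le C\eta\big(\int_{\partial F}g_\e(\gamma)+h\big)$. Summing over faces and using \eqref{eqSkel} with $k=2$, we get $\int_{\Sigma^2}g_\e(\tilde v_\e)\le C(1+\eta/h)$.

\emph{Step 4: cells.} Extend $\tilde v_\e$ into each three-dimensional cell homogeneously of degree zero about its centre. The energy of the cell is at most $Ch$ times that of its boundary. The layer therefore has energy at most $C(h+\eta)$. Take $h\le\eta$ and rename $\eta$.
\end{proof}

\subsection{The $\Gamma$-limit}

Throughout this subsection $K$ is semistable and $U\subset\T$ is open. Call a sequence $b_\e\in L^\infty(\T,\mqc)$ \emph{admissible} if it converges weakly and $\e^{-2}\int_U\psi(b_\e)$ is bounded. Its limit $b$ is then a $W^{1,2}$ map with values in $\mm$ on $U$. After passing to a subsequence, the signed measures $e_\e(b_\e)\,dx$ converge weakly-$*$ in $U$ to a measure $\nu$.

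We first show that concentrations cannot carry negative energy.

\begin{proposition}\label{propCrude}
For every admissible sequence, $\nu\ge-C|\nabla b|^2dx$ in $U$.
\end{proposition}

\begin{proof}
Let $v_\e$ be the nearest-point projection of $\rho_\e*b_\e$ onto $\mc$, and let $w_\e=b_\e-v_\e$. Then $|w_\e|\le\dist(b_\e,\mc)+|b_\e-\rho_\e*b_\e|$. By \eqref{eqPsi} and \eqref{eqFourier}, the functions
\[
g_\e(v_\e)+\e^{-2}\big(|w_\e|^2+\psi(b_\e)\big)
\]
are bounded in $L^1(U)$, and we may assume that they converge weakly-$*$ to a measure $\mu$. By Lemma \ref{lemBasic}(iii), any weak-$*$ limit of $|e_\e(b_\e)|$ is at most $C\mu$.

Let $P\Subset U$ be an open cube of side $l$ with $\mu(\partial P)=0$. Take concentric cubes $P_2\Subset P_1\Subset P_0\Subset P$ with $\mu(\partial P_1)=0$. Extend $b|_P$ by even reflections to a $2l$-periodic map $b^*$ with values in $\mm$. Its Dirichlet integral over a period cell is $8\int_P|\nabla b|^2$.

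Take $\tilde v_\e$ from Lemma \ref{lemGlue}. Let $\tilde b_\e$ be the $2l$-periodic map equal to $\tilde v_\e+\mathbf 1_{P_0}w_\e$ in $P$ and to $b^*$ in the rest of the period cell. It equals $b_\e$ in $P_0$ and takes values in $\mc$ elsewhere. By semistability and scaling, the integral of $e_\e(\tilde b_\e)$ over the cell is non-negative.

Apply the first statement of Lemma \ref{lemBasic}(iii) in $P_1$, and the second in the complement of $P_1$ in the period cell. In the limit we obtain
\[
0\le\nu(P_1)+C\Big(\mu(\overline P\setminus P_2)+\int_P|\nabla b|^2+\eta\Big),
\]
with $C$ depending only on $\|K\|$. Letting $\eta\to0$ and $P_2\uparrow P$ gives $\nu(P)\ge-C\int_P|\nabla b|^2$. Up to a $(\mu+dx)$-null set, every open subset of $U$ is a countable disjoint union of such cubes. The claim follows.
\end{proof}

Small oscillations are governed by the linearised energy.

\begin{lemma}\label{lemLin}
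Let $m\in\mm$ and $H=\nabla^2\psi(m)$. Then $H+S(\xi)\ge0$ for all $\xi\in\R^3$. Moreover, suppose that $f_\e\to f$ weakly and that $Hf=0$ in $U$. Then, for all $\chi\in C_c^\infty(U)$,
\[
\liminf\int\chi^2\Big(\frac{Hf_\e\cdot f_\e}{2\e^2}+q_\e(f_\e)\Big)\ge\frac14\int\chi^2L\nabla f\cdot\nabla f .
\]
\end{lemma}

\begin{proof}
Expanding $\mf_\e(m+t\cos(k\cdot x)y)\ge0$ to second order in $t$ gives $(H+S(\e k))y\cdot y\ge0$. The vectors $\e k$ are dense and $S$ is continuous, so the first claim follows.

Let $u_\e=f_\e-f$. The sequence $\Delta_\e u_\e$ is bounded in $X$. It converges weakly to zero there, as one sees by testing with products $\varphi(x)\zeta(z)$ and moving the difference quotient onto the smooth function $\varphi$. Also
\[
\Delta_\e(\chi u_\e)-\chi\Delta_\e u_\e=u_\e(x+\e z)\Delta_\e\chi\to0\quad\text{strongly in }X.
\]
By Lemma \ref{lemBasic}(ii), the integral in the statement thus equals
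\[
\frac14\int\chi^2L\nabla f\cdot\nabla f+\Big(\frac1{2\e^2}\int H(\chi u_\e)\cdot(\chi u_\e)+\mb_\e(\chi u_\e)\Big)+o(1).
\]
The bracket is non-negative by \eqref{eqFourier} and the first claim.
\end{proof}

To combine the two estimates we cut the target near $m$. We average over many cutting radii, as in De Giorgi's slicing argument.

\begin{lemma}\label{lemSplit}
Let $m\in\mm$, $H=\nabla^2\psi(m)$ and $\eta>0$. There are $N\in\mathbb N$, an open neighbourhood $O$ of $m$, and Lipschitz maps $\Theta_j:\mqc\to\mqc$ and $\Phi_j:\mqc\to V$, $1\le j\le N$, with the following properties. In $O$ we have $\Theta_j=m$, $\Phi_j$ is smooth and $|D\Phi_j-I|\le\eta$. For all $y,y'\in\mqc$,
\begin{gather}
\frac1N\sum_j\Big(\psi(\Theta_j(y))+\frac12H\Phi_j(y)\cdot\Phi_j(y)\Big)\le(1+\eta)\psi(y),\label{eqSplit1}\\
\frac1N\sum_jE_j(y,y')\le\eta|y-y'|^2,\label{eqSplit2}
\end{gather}
where $E_j(y,y')=\big|(y-y')^{\otimes2}-(\Theta_j(y)-\Theta_j(y'))^{\otimes2}-(\Phi_j(y)-\Phi_j(y'))^{\otimes2}\big|$.
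\end{lemma}

\begin{proof}
Here $C$ depends on $m$ but not on $\eta$ or $N$. Let $\Pi$ be the orthogonal projection onto the range of $H\ge0$, and let $H^+$ be the pseudo-inverse. Put
\[
n(y)=H^+\nabla\psi(y),\qquad\Phi(y)=(I-\Pi)(y-m)+n(y).
\]
Then $\Phi(m)=0$, $D\Phi(m)=I$, and $H\Phi\cdot\Phi=Hn\cdot n=\nabla\psi\cdot n$. As $y\to m$, Taylor's formula gives
\[
0\le\psi(y-n(y))\le\psi(y)-\tfrac12Hn\cdot n+o(1)|n|^2 .
\]
Also $|n|^2\le CHn\cdot n$. So there is $\delta\le d_m$ such that $\frac12H\Phi\cdot\Phi\le(1+\eta)\psi$ and $|D\Phi-I|\le\eta$ in $B(m,\delta)$. We may assume that $\eta\le1$.

Let $\delta_j=2^{-j}\delta$ and $\theta_j(y)=\min\{1,(2|y-m|/\delta_j-1)_+\}$. For $|y-m|\le\delta_j$ set
\[
\Theta_j(y)=r^m(\theta_j(y),y),\qquad\Phi_j(y)=(1-\theta_j(y))\Phi(y).
\]
Elsewhere set $\Theta_j(y)=y$ and $\Phi_j(y)=0$. Both maps are $C$-Lipschitz, and $|\Theta_j(y)-y|+|\Phi_j(y)|\le C\delta_j$. Take $O=B(m,\delta_N/2)$.

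The $j$th summand in \eqref{eqSplit1} is at most $C\psi(y)$ on the shell $\delta_j/2<|y-m|<\delta_j$, and at most $(1+\eta)\psi(y)$ off it. The shells are disjoint, so \eqref{eqSplit1} holds with $\eta+C/N$ in place of $\eta$.

For \eqref{eqSplit2}, assume that $|y-m|\le|y'-m|$. If $\delta_j\le|y-m|$, then $E_j=0$. If $\delta_j\ge2|y'-m|$, then $E_j\le C\eta|y-y'|^2$. For the remaining indices we use
\[
E_j\le C|y-y'|\min(|y-y'|,\delta_j).
\]
When $|y'-m|\le2|y-m|$, there are at most two such indices. Otherwise $|y'-m|\le2|y-y'|$, and the corresponding $\delta_j$ sum to at most $8|y-y'|$. Hence \eqref{eqSplit2} holds with $C(\eta+1/N)$ in place of $\eta$. Take $N\ge1/\eta$ and rename $\eta$.
\end{proof}

\begin{proposition}\label{propLiminf}
For every admissible sequence, $\nu\ge\frac14L\nabla b\cdot\nabla b\,dx$ in $U$.
\end{proposition}

\begin{proof}
The singular part of $\nu$ is non-negative by Proposition \ref{propCrude}, so we need only bound its density. Let $\bar\mu$ be a weak-$*$ limit of $\bar e_\e(b_\e)\,dx$ in $U$. Fix $m\in\mm$ and $\eta\in(0,1)$, and apply Lemma \ref{lemSplit}. Pointwise in $U$,
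\[
e_\e(b_\e)\ge\frac1N\sum_j\Big(e_\e(\Theta_j(b_\e))+\frac{H\Phi_j(b_\e)\cdot\Phi_j(b_\e)}{2\e^2}+q_\e(\Phi_j(b_\e))\Big)-\eta\,\bar e_\e(b_\e).
\]
By \eqref{eqSplit1} and Lemma \ref{lemBasic}(i), each sequence $\Theta_j(b_\e)$ is admissible, and $\Phi_j(b_\e)\to\Phi_j(b)$ weakly with $H\Phi_j(b)=0$ in $U$. Proposition \ref{propCrude} and Lemma \ref{lemLin} give
\[
\nu\ge\frac1N\sum_j\Big(-C|\nabla\Theta_j(b)|^2+\frac14L\nabla\Phi_j(b)\cdot\nabla\Phi_j(b)\Big)dx-\eta\bar\mu .
\]
Almost everywhere on $\{b\in O\}$ we have $\nabla\Theta_j(b)=0$ and $|\nabla\Phi_j(b)-\nabla b|\le\eta|\nabla b|$. On this set, therefore,
\[
\frac{d\nu}{dx}\ge\frac14L\nabla b\cdot\nabla b-C\eta\Big(|\nabla b|^2+\frac{d\bar\mu}{dx}\Big),
\]
where now $C$ depends only on $\|K\|$. Finitely many of the sets $O$ cover $\mm$, so the inequality holds a.e.\ in $U$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
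Let $K$ be semistable. A weakly convergent sequence with energy bounded above is admissible for $U=\T$, by Lemma \ref{lemBasic}(iv). Proposition \ref{propLiminf} then gives the liminf inequality. Constant sequences are recovery sequences, by Lemma \ref{lemBasic}(ii).

If $K$ is not semistable, apply Lemma \ref{lemPatch}. The choice $r=\e^{2/3}$ gives $b_\e\to b$ weakly with $\mf_\e(b_\e)\to\mf(b)-c$, which completes (a). The choices $r=1$ and $r=\e^{1/2}$ give (b).

If $K$ is stable, an upper bound on the energy bounds $[b_\e]_\e$. So (c) follows from Lemma \ref{lemBasic}(iv) and (a).

For (d), let $K$ be semistable and put $\lambda=\min(1,t/C_1)$. By Lemma \ref{lemHigh},
\[
\mf_\e+t\mj_\e\ge\lambda(\mf_\e+C_1\mj_\e)\ge\lambda c[\,\cdot\,]_\e^2,
\]
so $K+tJ$ is stable. Stability is an open condition by Lemma \ref{lemBasic}(i). Finally, if $K$ is interior to the semistable set, then $K-tJ$ is semistable for small $t>0$, and hence $K$ is stable.
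\end{proof}

\section{Bounded domains with electrostatic interactions}\label{secB}

\subsection{The model and assumptions}\label{secModel}

\begin{assumption}\label{assD}
\begin{enumerate}
\item $\Omega\Subset(0,2\pi)^3$ is a Lipschitz domain and $b_0\in W^{1,2}(\Omega,\mm)$.
\item The measurable sets $\Omega_\e\subset\Omega$ satisfy $\dist(\Omega_\e,\partial\Omega)\ge\delta_\e\ge\e$. Each compact subset of $\Omega$ lies in $\Omega_\e$ for all small $\e$.
\item $A:\mqc\to\R^{3\times3}$ is Lipschitz, symmetric and uniformly positive definite, and $\phi_0\in W^{1,2}(\Omega)$.
\end{enumerate}
\end{assumption}

The admissible class is $\ma_\e=\{b\in L^\infty(\Omega,\mqc):b=b_0\text{ in }\Omega\setminus\Omega_\e\}$. As in \cite{T18}, let
\begin{align*}
\mathcal I_\e(b)&=\frac1{\e^2}\int_\Omega\psi_s(b)\,dx-\frac1{2\e^2}\int_\Omega\int_\Omega K_\e(x-y)b(x)\cdot b(y)\,dx\,dy,\\
\mathcal E(b)&=\max_{\phi\in\phi_0+W_0^{1,2}(\Omega)}-\frac12\int_\Omega A(b)\nabla\phi\cdot\nabla\phi\,dx .
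\end{align*}
The functional $\mathcal E$ is bounded and continuous in $L^2$, and the maximiser $\phi$ depends continuously in $W^{1,2}$ on $b\in L^2$; see \cite[Section 3.1]{T18} and \cite[Appendix A]{CD}. This already gives the last sentence of Theorem \ref{thmB}. We measure energy from the boundary datum and define
\begin{align*}
\mg_\e(b)&=\mathcal I_\e(b)-\mathcal I_\e(b_0)+\mathcal E(b),\\
\mg(b)&=\frac14\int_\Omega\big(L\nabla b\cdot\nabla b-L\nabla b_0\cdot\nabla b_0\big)\,dx+\mathcal E(b).
\end{align*}
The first formula applies on $\ma_\e$, and the second to $b\in W^{1,2}(\Omega,\mm)$ with the same trace as $b_0$. Elsewhere the functionals are $+\infty$.

The boundary of $\Omega$ has a bi-Lipschitz collar \cite{LV}, with coordinates $(x',\tau)\in\partial\Omega\times(-1,1)$ and $\tau>0$ inside $\Omega$. By reflection in $\tau$ we extend $b_0$ to an $\mm$-valued $W^{1,2}$ map on a neighbourhood $U$ of $\overline\Omega$. After shrinking $U$, we extend it further to $b_0\in W^{1,2}(\T,\mc)$. Every $b\in\ma_\e$ is extended by $b_0$ outside $\Omega$. This gives a meaning to $[b]_\e$ and $\mf_\e^U(b)$.

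\subsection{$\Gamma$-convergence}

In \cite{T18} the interactions across $\partial\Omega$ are bounded uniformly over $\ma_\e$. We treat them instead as a forcing term, which Hardy's inequality controls by the energy.

\begin{proposition}\label{propR}
For $b\in\ma_\e$,
\begin{equation}\label{eqR}
\mg_\e(b)=\mf^U_\e(b)-\mf^U_\e(b_0)+\mathcal E(b)+R_\e(b),\qquad|R_\e(b)|\le C\omega_\e[b-b_0]_\e .
\end{equation}
\end{proposition}

\begin{proof}
Let $w=b-b_0$. We have $\mb_\e(b)=\frac1{2\e^2}\int_\T(K_0b-K_\e*b)\cdot b$. Expanding both sides and using the symmetry of $K$, we find that the identity holds with
\begin{equation}\label{eqRdef}
R_\e(b)=\frac1{2\e^2}\int_{\Omega_\e}\int_{\R^3\setminus\Omega}K_\e(x-y)(b+b_0)(y)\cdot w(x)\,dy\,dx .
\end{equation}
Let $d(x)=\dist(x,\partial\Omega)$ and $\beta(x)=\int_{|z|\ge d(x)/\e}|K|$. Then
\[
|R_\e(b)|\le C\e^{-2}\|w/d\|_{L^2(\Omega_\e)}\|d\beta\|_{L^2(\Omega_\e)} .
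\]
Since $\delta_\e\ge\e$, we have $\rho_\e*w\in W_0^{1,2}(\Omega)$. Hardy's inequality on Lipschitz domains \cite{Ne} and \eqref{eqFourier} give
\[
\|w/d\|_{L^2(\Omega_\e)}\le C\|\nabla\rho_\e*w\|_2+\e^{-1}\|w-\rho_\e*w\|_2\le C[w]_\e .
\]
Put $M_\e=\delta_\e^{1/2}\omega_\e$. On $\Omega_\e$ we have $d^2\beta\le\e^2M_\e$. Since $|\Omega\cap\{d\le s\}|\le Cs$, Fubini's theorem gives
\[
\int_{\Omega_\e}\beta\le C\e\int_{|z|\ge\delta_\e/\e}|z||K|\le C\e^2M_\e/\delta_\e .
\]
Thus $\|d\beta\|_{L^2(\Omega_\e)}^2\le C\e^4\omega_\e^2$, as required.
\end{proof}

\begin{lemma}\label{lemHighD}
For small $\e$ and all $b\in\ma_\e$, we have $\mf_\e^U(b)+C_1\mj_\e(b)\ge c[b]_\e^2-C$.
\end{lemma}

\begin{proof}
Integrate \eqref{eqJensen} over $\Omega$. For small $\e$, the integral of the left side is at most $\int_U\psi(b)$. For $x\notin\Omega$ the right side involves only $b_0$, and its modulus is at most $C\int\rho_\e(x-y)|b_0(y)-b_0(x)|^2dy$. The integral of this bound is $O(\e^2)$. So the right side may be integrated over all of $\T$ at the cost of an error $O(\e^2)$. Conclude as in Lemma \ref{lemHigh}.
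\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{(a) Lower bound.} Let $K$ be semistable, and let $b_\e\in\ma_\e$ converge weakly to $b$ with $\mg_\e(b_\e)\le C$. By \eqref{eqR}, $R_\e(b_\e)\to0$ and $\mf_\e^U(b_\e)\le C$, so the sequence is admissible in $U$. Since $b=b_0$ outside $\Omega$, the two maps have the same trace.

Take $\chi\in C_c(U)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline\Omega$. Then
\[
\mf^U_\e(b_\e)=\int\chi\,e_\e(b_\e)+\int(1-\chi)\,q_\e(b_\e).
\]
Apply Proposition \ref{propLiminf} to the first term and Lemma \ref{lemBasic}(ii)--(iii) to the second. This gives $\liminf\mf_\e^U(b_\e)\ge\frac14\int_\T L\nabla b\cdot\nabla b$. By \eqref{eqR}, $\liminf\mg_\e(b_\e)\ge\mg(b)$.

\emph{Upper bound.} Let $\mg(b)<\infty$. For small $\lambda>0$ define, in the collar,
\[
b^\lambda(x',\tau)=\begin{cases}b_0(x',\tau)&0<\tau<\lambda,\\ b_0(x',2\lambda-\tau)&\lambda<\tau<2\lambda,\\ b(x',2\tau-4\lambda)&2\lambda<\tau<4\lambda,\end{cases}
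\]
and let $b^\lambda=b$ elsewhere. The traces match, so $b^\lambda\in W^{1,2}(\Omega,\mm)$. Also
\[
\|\nabla(b^\lambda-b)\|_2^2\le C\int_{\{0<\tau<4\lambda\}}\big(|\nabla b|^2+|\nabla b_0|^2\big)\to0\qquad\text{as }\lambda\to0.
\]
For fixed $\lambda$ and small $\e$ we have $b^\lambda\in\ma_\e$. Moreover $\mg_\e(b^\lambda)\to\mg(b^\lambda)$, by \eqref{eqR} and Lemma \ref{lemBasic}(ii). A diagonal argument gives a recovery sequence that converges in $W^{1,2}$.

\emph{Necessity.} If $K$ is not semistable, apply Lemma \ref{lemPatch} to $b_0$, with cubes inside a fixed compact subset of $\Omega$. By \eqref{eqR}, $R_\e(b_\e)=o(r^3\e^{-2})$. The choice $r=\e^{2/3}$ violates the liminf inequality, and a fixed small $r$ gives $\limsup\e^2\inf\mg_\e<0$.

\emph{(b)} The kernel $J$ is supported in the unit ball and $\delta_\e\ge\e$. So $K-tJ$ has the same $\omega_\e$ and $R_\e$ as $K$, and its energy is
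\begin{equation}\label{eqShift}
\mg_\e(b)-t\big(\mj_\e(b)-\mj_\e(b_0)\big).
\end{equation}
If this is bounded below, then $K-tJ$ is semistable by (a), and so is $K$, since $\mj_\e\ge0$. Furthermore, $\mg_\e(b_\e)\le C$ implies $\mj_\e(b_\e)\le C$. Lemma \ref{lemHighD} and \eqref{eqR} then give
\[
c[b_\e]_\e^2\le C+C\omega_\e[b_\e]_\e .
\]
Hence $[b_\e]_\e$ is bounded. Equicoercivity follows from Lemma \ref{lemBasic}(iv), and $\Gamma$-convergence in $L^2$ then follows from (a).

Conversely, suppose that these conclusions hold. A sequence with $\mg_\e(b_\e)\to-\infty$ would have a cluster point with $\mg=-\infty$, which is impossible.

\emph{(c)} Suppose that, for small $\e$,
\begin{equation}\label{eqGarding}
\mf_\e^U(b)\ge c[b]_\e^2-C\qquad(b\in\ma_\e).
\end{equation}
Then \eqref{eqShift} is bounded below for small $t$, by \eqref{eqR} and the bound $\mj_\e\le C[\,\cdot\,]_\e^2$. If $S(\xi)\ge c\min(1,|\xi|^2)I$, then \eqref{eqGarding} follows from \eqref{eqFourier}. If $b_0$ has an extension in $W^{1,2}(\T,\mm)$, we may take $U=\T$, and \eqref{eqGarding} follows from stability.
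\end{proof}

\section{Application to the Oseen--Frank model}\label{secOF}

We begin with a criterion for stability that requires positivity only in the directions left free by the bulk energy. Fix a positive definite $K_0$. This determines $\psi$ and $\mm$.

\begin{proposition}\label{propCrit}
Let $\ml$ be a quadratic form on $V\otimes\R^3$ that is positive definite on $\ker\nabla^2\psi(m)\otimes\R^3$ for every $m\in\mm$. Let $K$ be the smooth, compactly supported kernel with integral $K_0$ and
\begin{equation}\label{eqDesign}
S(\xi)y\cdot y=(1-\hat\rho(\xi))^2K_0y\cdot y+t\hat\rho(\xi)^2\ml(y\otimes\xi).
\end{equation}
For small $t>0$ this kernel is stable, and \eqref{eqGarding} holds for every $\Omega$ and $b_0$. Its limit energy on $\T$ is $\frac t2\int\ml(\nabla b)$.
\end{proposition}

\begin{proof}
Put $v=\rho_\e*b$ and $w=b-v$. By \eqref{eqFourier},
\[
\mb_\e(b)=\frac1{2\e^2}\int K_0w\cdot w+\frac t2\int\ml(\nabla v).
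\]
This identifies the limit energy. We also have $|\nabla v|\le C/\e$, and $\|\nabla^2v\|_2\le C\e^{-2}\|w\|_2$ because $|\xi|^2\hat\rho\le C(1-\hat\rho)$.

Let $W=\min(\psi,1)$, and let $Y\in C_c^\infty(\mq,V)$ be $\nabla\psi$ multiplied by a cutoff equal to one near $\mm$. Then $\sqrt W$ is Lipschitz on $\mqc$ and $|Y|^2\le CW$. On the compact set $\mqc\times\{|Z|=1\}$, the function $|DY(y)Z|^2+W(y)$ vanishes only where $\ml(Z)>0$. Hence
\begin{equation}\label{eqFinsler}
\ml(Z)\ge c|Z|^2-C|DY(y)Z|^2-CW(y)|Z|^2\qquad(y\in\mqc,\ Z\in V\otimes\R^3).
\end{equation}

Consider first $U=\T$, and set $I_\e=\e^{-2}\big(\int_U\psi(b)+\|w\|_2^2\big)$. Then $\int_UW(v)\le C\e^2I_\e$, so $\int_UW(v)|\nabla v|^2\le CI_\e$. An integration by parts gives
\[
\int|\nabla Y(v)|^2\le C\int_U|Y(v)|\big(|\nabla^2v|+\e^{-1}|\nabla v|\big)\le CI_\e+CI_\e^{1/2}\|\nabla v\|_2 .
\]
Thus $\int\ml(\nabla v)\ge\frac c2\|\nabla v\|_2^2-CI_\e$. For small $t$ we conclude that
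\[
\mf_\e(b)\ge c'\big(I_\e+t\|\nabla v\|_2^2\big)\ge c''[b]_\e^2 .
\]

On a bounded domain, multiply \eqref{eqFinsler} by a cutoff $\chi\in C^\infty_c(U)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega$. Once $\e\|\nabla\chi\|_\infty\le1$, the integration by parts gives the same bound. Where $\chi\ne1$ we have $v=\rho_\e*b_0$, so this region contributes only a bounded error. This proves \eqref{eqGarding}.
\end{proof}

Now take $\mathcal N=\mathbb S^2$, $V=\mathrm{Sym}_0(3)$ and $a(\sigma)=\sigma\otimes\sigma-\frac13I$. A frame-indifferent kernel has $K_0=k_0I$. For large $k_0$,
\begin{equation}\label{eqNem}
\mm=\big\{s\big(n\otimes n-\tfrac13I\big):n\in\mathbb S^2\big\}\quad\text{for some }s>0,
\end{equation}
and $\ker\nabla^2\psi(m)=T_m\mm$; see \cite{FS} and \cite[Proposition 4.2]{LWZ}. We denote the splay, twist and bend constants by $K_1$, $K_2$ and $K_3$. For such kernels $K_1=K_3$, as in \cite{T18}.

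\begin{corollary}
Let $k_0$ be large. For every $\kappa>0$ there is a smooth, compactly supported, frame-indifferent kernel with integral $k_0I$ such that the conclusions of Theorems \ref{thmP}(c) and \ref{thmB}(b) hold and $K_1=K_3=\kappa K_2>0$. If $\kappa<1/4$, no frame-indifferent kernel with $S\ge0$, and so none satisfying \eqref{eqTaylor}, has these constants.
\end{corollary}

\begin{proof}
For $Q=s(n\otimes n-\frac13I)$ we have
\begin{gather*}
|\nabla Q|^2=2s^2|\nabla n|^2,\qquad|\dv Q|^2=s^2\big((\dv n)^2+|n\times\curl n|^2\big),\\
Q_{ij,k}Q_{ik,j}=s^2\big(\mathrm{tr}((\nabla n)^2)+|(n\cdot\nabla)n|^2\big)\le s^2|\nabla n|^2 .
\end{gather*}
The inequality is checked in a frame in which $n=e_3$ at the given point.

Let $\beta=2-2\kappa<2$. If $\beta\le0$, take $\ml=|\nabla Q|^2-\beta|\dv Q|^2$. If $\beta>0$, take $\ml=|\nabla Q|^2-\beta Q_{ij,k}Q_{ik,j}$. In both cases Proposition \ref{propCrit} applies, and $\ml(y\otimes\xi)=|y|^2|\xi|^2-\beta|y\xi|^2$. The two forms differ by a null Lagrangian, and the Frank constants are in the ratio $K_1:K_2:K_3=(2-\beta):2:(2-\beta)$.

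For any frame-indifferent kernel with $K_2>0$, the quadratic part of $S(\xi)y\cdot y$ at $\xi=0$ is a positive multiple of $|y|^2|\xi|^2-\beta|y\xi|^2$, with $\beta=2-2K_1/K_2$. Testing with $y=\xi\otimes\xi-\frac13|\xi|^2I$ shows that $S\ge0$ forces $\beta\le3/2$, that is, $K_1/K_2\ge1/4$.
\end{proof}

The London kernel with a spherical cutoff, which is left outside the analysis in \cite{T18}, is
\[
K(z)Q\cdot Q=\gamma|z|^{-6}\mathbf 1_{\{|z|>1\}}\big(|Q|^2-6|Q\hat z|^2+9(\hat z\cdot Q\hat z)^2\big),\qquad\hat z=z/|z|,\quad\gamma>0 .
\]
The cutoff radius is normalised to one by scaling. Formal expansion gives positive Frank constants for this kernel \cite{NS}. Nevertheless it has no Oseen--Frank limit in the above sense.

\begin{proposition}
Whenever $\mm$ contains a set of the form \eqref{eqNem}, the London kernel is not semistable. In particular $\inf\mf_\e\le-c\e^{-2}$ for some $c>0$ and all small $\e$.
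\end{proposition}

\begin{proof}
The matrix $B=e_3\otimes e_3-e_1\otimes e_1$ is tangent to \eqref{eqNem} at $n=(e_1+e_3)/\sqrt2$, so it lies in the kernel of the Hessian of $\psi$ there. By Lemma \ref{lemLin}, it suffices to show that $S(\pi e_3)B\cdot B<0$.

Put $u=\hat z_3$. Averaging over rotations about $e_3$ turns $|B|^2-6|B\hat z|^2+9(\hat z\cdot B\hat z)^2$ into $\frac18(19-150u^2+171u^4)$. The integral of $K(z)B\cdot B$ over the plane $z_3=x$ is therefore $\frac{\pi\gamma}{32}f(x)$, where
\[
f(x)=38-200x^2+171x^4\quad(|x|\le1),\qquad f(x)=9x^{-4}\quad(|x|\ge1).
\]
Integrating exactly on $(0,1)$ and using $1-\cos\le2$ on $(1,\infty)$, we find
\[
\frac{16}{\pi\gamma}S(\pi e_3)B\cdot B=\int_0^\infty(1-\cos\pi x)f(x)\,dx\le\frac{83}{15}+\frac{284}{\pi^2}-\frac{4104}{\pi^4}+6<-1.8 .\qedhere
\]
\end{proof}

Finally, the layer condition is sharp, even for kernels satisfying \eqref{eqTaylor}.

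\begin{proposition}\label{propSharp}
Let $p>5$ and $K(z)Q\cdot Q=\gamma\min(1,|z|^{-p})(|Q|^2+|Q\hat z|^2)$, with $\gamma$ large enough for \eqref{eqNem} to hold. Let $\Omega$ be a cube with faces parallel to the coordinate planes, and let $\Omega_\e=\{x\in\Omega:\dist(x,\partial\Omega)>\delta_\e\}$ with $\e\le\delta_\e\to0$. Let $\phi_0=0$, and let $b_0$ be the constant state with $n=(e_1+e_3)/\sqrt2$. Then $\mg_\e$ $\Gamma$-converges to $\mg$, weakly or in $L^2$, if and only if $\omega_\e\to0$.
\end{proposition}

\begin{proof}
Sufficiency is Theorem \ref{thmB}. For necessity, write $\delta=\delta_\e$ and note that $\omega_\e\simeq\delta^{-1/2}(\delta/\e)^{5-p}$. Extend $b_0$ as a constant, and let $x_3$ denote the height above the bottom face.

Let $b_\e$ have director $(\cos(\frac\pi4+\vartheta),0,\sin(\frac\pi4+\vartheta))$, where
\[
\vartheta=-\kappa_\e\varphi(x_1,x_2)\zeta(x_3/\delta),\qquad\kappa_\e=c_1\delta^{1/2}\min(1,\omega_\e).
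\]
Here $\varphi$ and $\zeta$ are non-negative bump functions, supported inside the face and in $(1,2)$ respectively, and $c_1>0$ is small. Then $b_\e\to b_0$ weakly and $\mf_\e(b_\e)\le C\kappa_\e^2/\delta$. Also $b_\e-b_0=s\vartheta B+O(\vartheta^2)$, with $B$ as in the previous proof.

We have $B\cdot b_0=0$, and the average of $B\hat z\cdot b_0\hat z$ over rotations about $e_3$ is $\frac s{12}(3u^2-1)$. Hence, for $R\ge1$,
\[
\int_{z_3>R}K(z)b_0\cdot B\,dz=\frac{\pi\gamma s}{6(p-3)}R^{3-p}\int_0^1u^{p-3}(3u^2-1)\,du=c_2R^{3-p},\qquad c_2>0 .
\]
In the inner integral of \eqref{eqRdef} we may replace $\R^3\setminus\Omega$ by the half-space below the face, and $b_\e$ by $b_0$. This only affects points $y$ whose distance from $x$ is bounded below, so the error is $O(\e^{p-3})=o((\delta/\e)^{3-p})$.

It follows that $R_\e(b_\e)\le-c\kappa_\e\delta^{-1/2}\omega_\e$ for small $\e$. If $c_1$ is small enough, then $\mg_\e(b_\e)\le-c'\min(1,\omega_\e)^2$. Since $\mg(b_0)=0$, the liminf inequality fails unless $\omega_\e\to0$.
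\end{proof}

\begin{remark}
Semistability alone does not give compactness. With $t=0$ in \eqref{eqDesign}, the kernel is semistable and $\mb_\e(b)\le C\e^2\|\nabla^2b\|_2^2$. In the nematic case, twisted states with wave number of order $\e^{-1/2}$ then have bounded energy and no subsequence converging in $L^2$.

Three questions are not settled here. We do not determine which semistable but not stable kernels are equicoercive. We do not know whether stability alone implies the hypothesis of Theorem \ref{thmB}(b) when $b_0$ has no $\mm$-valued extension to $\T$. Finally, Proposition \ref{propSharp} shows that layers violating \eqref{eqLayer} can store energy of their own, and we do not know whether subtracting a further $\e$-dependent constant would restore the limit.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AABPT} R. Alicandro, N. Ansini, A. Braides, A. Piatnitski and A. Tribuzio, \emph{A variational theory of convolution-type functionals}, arXiv:2007.03993.
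\bibitem{CT} G. Canevari and J. M. Taylor, H\"older regularity and convergence for a non-local model of nematic liquid crystals in the large-domain limit, \emph{Nonlinear Anal.} 215 (2022); arXiv:2101.10288.
\bibitem{CD} P. Cesana and A. DeSimone, Strain-order coupling in nematic elastomers: equilibrium configurations, \emph{Math. Models Methods Appl. Sci.} 19 (2009).
\bibitem{CL} A. Contreras and X. Lamy, Singular perturbation of manifold-valued maps with anisotropic energy, \emph{Anal. PDE} 15 (2022).
\bibitem{FS} I. Fatkullin and V. Slastikov, Critical points of the Onsager functional on a sphere, \emph{Nonlinearity} 18 (2005).
\bibitem{FMP} I. Fonseca, S. M\"uller and P. Pedregal, Analysis of concentration and oscillation effects generated by gradients, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{GM} Y. Grabovsky and T. Mengesha, Sufficient conditions for strong local minima: the case of $C^1$ extremals, \emph{Trans. Amer. Math. Soc.} 361 (2009).
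\bibitem{LWZ} S. Li, W. Wang and P. Zhang, Local well-posedness and small Deborah limit of a molecule-based $Q$-tensor system, \emph{Discrete Contin. Dyn. Syst. Ser. B} 20 (2015).
\bibitem{LW} Y. Liu and W. Wang, The Oseen--Frank limit of Onsager's molecular theory for liquid crystals, \emph{Arch. Ration. Mech. Anal.} 227 (2018); arXiv:1602.00514.
\bibitem{Lu} S. Luckhaus, Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold, \emph{Indiana Univ. Math. J.} 37 (1988).
\bibitem{LV} J. Luukkainen and J. V\"ais\"al\"a, Elements of Lipschitz topology, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 3 (1977).
\bibitem{Ne} J. Ne\v cas, Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle, \emph{Ann. Scuola Norm. Sup. Pisa} 16 (1962).
\bibitem{NS} J. Nehring and A. Saupe, Calculation of the elastic constants of nematic liquid crystals, \emph{J. Chem. Phys.} 56 (1972).
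\bibitem{T16} J. M. Taylor, Maximum entropy methods as the bridge between microscopic and macroscopic theory, \emph{J. Stat. Phys.} 164 (2016).
\bibitem{T18} J. M. Taylor, Oseen--Frank-type theories of ordered media as the $\Gamma$-limit of a non-local mean-field free energy, \emph{Math. Models Methods Appl. Sci.} 28 (2018); arXiv:1703.06863.
\bibitem{T20} J. M. Taylor, $\Gamma$-convergence of a mean-field model of a chiral doped nematic liquid crystal to the Oseen--Frank description of cholesterics, \emph{Nonlinearity} 33 (2020); arXiv:1905.09122.
\bibitem{V21} G. Valette, Poincar\'e duality for $L^p$ cohomology on subanalytic singular spaces, \emph{Math. Ann.} 380 (2021).
\bibitem{V25} G. Valette, \emph{On subanalytic geometry}, arXiv:2507.23622.
\end{thebibliography}

\end{document}
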